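# Exact Error and SNR Threshold of Multi-Dimensional ESPRIT-Type Algorithms with Spatial Smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract**—The mean square error (MSE) of spatially smoothed $R$-D ESPRIT is known in closed form for one source and to first order in the noise. We prove that the same expression gives the true MSE for any fixed number of well-separated sources, coherent or not, even when the signal-to-noise ratio (SNR) is only of order $(\log M)/M$, where $M$ is the number of sensors. The result covers Standard ESPRIT, Unitary ESPRIT, and their versions for strictly non-circular (NC) sources. It rests on a non-asymptotic remainder bound without logarithmic factors. For Gaussian noise, we also find the exact threshold SNR. Above it, the errors are asymptotically normal with the first-order variance. Below it, the subspace estimate of Standard ESPRIT breaks down. Finally, we show that a fixed weighting brings both the variance and the threshold arbitrarily close to their information-theoretic limits.

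**Index Terms**—ESPRIT, spatial smoothing, coherent sources, threshold effect, Cramér-Rao bound.

## I. Introduction

Spatial smoothing allows ESPRIT to estimate multi-dimensional ($R$-D) frequencies from coherent signals or from a single snapshot. Its accuracy is usually assessed by linearizing in the noise [2]–[4]. In this way, Steinwandt, Roemer, Haardt, and Del Galdo [1, Theorem 3] obtained a common single-source MSE expression for four $R$-D ESPRIT-type algorithms. For $R=1$, it yields the optimal number of subarrays $M/3$ and the limiting efficiency $8/9$. First-order variances for several sources are given in [5], including their large-array behavior in 1-D, and in [6]. These analyses do not bound the neglected terms uniformly in the array size.

Non-asymptotic analyses give upper bounds rather than the exact error. For one snapshot and noise of fixed variance, the bounds in [7]–[9] do not reach the Cramér-Rao rate $M^{-3/2}$. Ding, Epperly, Lin, and Zhang [10] reached this rate up to logarithmic factors for 1-D Toeplitz ESPRIT with positive amplitudes and fixed separation. Their bound is cubic in the noise level. In several dimensions, Fannjiang and Li [11] obtained the corresponding rate for Gradient-MUSIC up to a factor $\sqrt{\log M}$, and noted that basic questions on the optimality of $R$-D ESPRIT remain open.

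In this paper, we determine the error of $R$-D ESPRIT, including its constant, down to the threshold SNR. Theorem 1 bounds the entire nonlinear remainder. Theorem 2 extends [1, Theorem 3] to several sources and to an SNR that tends to zero as the array grows. Theorem 3 locates the threshold exactly, and Theorem 4 removes the efficiency limit $8/9$.

The proofs expand the signal subspace in powers of the noise, as in [10], [12], and write ESPRIT in the residual form also used in [9]. The main new step has two parts. A commutator identity reduces every term of the expansion to values on the faces of a subarray. The invariance of the noise under modulation then bounds these values without logarithmic loss. Our estimate of the noise norm is a Gaussian $R$-D counterpart of theorems of Sen and Virág [13] and Onatski [14], and it borrows the idea of frequency localization from [13]. Weighted ESPRIT was studied in [3], and the parabolic window is due to Kay [15].

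Sections II and III describe the data and the algorithms. Section IV treats general source configurations, Section V treats well-separated sources, and Section VI concludes. The proofs are in the appendices.

*Notation:* The superscripts $\mathrm T$, $*$, $\mathrm H$, and $+$ stand for transpose, conjugate, adjoint, and pseudo-inverse, and $[P,Q]=PQ-QP$. The norm $\|\cdot\|$ is Euclidean or spectral, $\|\cdot\|_F$ is the Frobenius norm, and $\|Z\|_{(p)}=(\mathbb E|Z|^p)^{1/p}$. Sequences on $\mathbb Z^R$ are extended by zero unless stated otherwise. We write $\hat g(\omega)=\sum_t g(t)e^{-\mathrm j\omega\cdot t}$ and $(\tau_rg)(t)=g(t+e_r)$, where $e_r$ is the $r$-th unit vector. Integrals over the torus use normalized measure.

## II. Data Model

### A. Arbitrary Signals

Consider the grid $\mathcal T=\prod_{r=1}^R\{0,\dots,M_r-1\}$ with $M=\prod_rM_r$ points and centroid $t_0$. The $N$ snapshots at $t\in\mathcal T$ form the row vector
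$$\mathbf x(t)=\sum_{i=1}^d e^{\mathrm j\mu_i\cdot(t-t_0)}\mathbf s_i^{\mathrm T}+\mathbf n(t).\tag{1}$$
The symbol vectors $\mathbf s_i\in\mathbb C^N\setminus\{0\}$ are deterministic and may be collinear. The noise variance is $\sigma^2$. We set
$$\rho_i=\|\mathbf s_i\|^2/\sigma^2,\qquad \rho=\min_i\rho_i,\qquad \Lambda=M\rho .$$
Thus $\rho_i$ is the effective SNR of [1]. With $\lambda_i^{(r)}=e^{\mathrm j\mu_i^{(r)}}$, define $\Phi_r=\operatorname{diag}(\lambda_i^{(r)})_{i=1}^d$ and the separation
$$\Delta=\min_{i\ne k}\max_r M_r|\lambda_i^{(r)}-\lambda_k^{(r)}|,$$
where $\Delta=\infty$ if $d=1$. Two sources need only be separated in one mode.

### B. Preprocessing

Let $\check{\mathbf x}(t)=\mathbf x(2t_0-t)^*$. Standard ESPRIT, Unitary ESPRIT, and the two NC algorithms process, respectively,
$$\tilde{\mathbf x}=\mathbf x,\qquad \tilde{\mathbf x}=[\mathbf x,\ \check{\mathbf x}],\qquad \tilde{\mathbf x}=\begin{bmatrix}\mathbf x\\ \check{\mathbf x}\end{bmatrix}.$$
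For the NC algorithms, each $\mathbf s_i$ is assumed to be a complex multiple of a real vector. Additional forward-backward averaging does not change their subspace estimate [1, Theorem 1]. In every case,
$$\tilde{\mathbf x}(t)=\sum_ie^{\mathrm j\mu_i\cdot(t-t_0)}S_i+\tilde{\mathbf n}(t),\qquad S_i=\|S_i\|_F\,\mathbf e_i\mathbf f_i^{\mathrm H},$$
with unit vectors $\mathbf e_i,\mathbf f_i$. Here $\|S_i\|_F$ equals $\|\mathbf s_i\|$ for Standard ESPRIT and $\sqrt2\|\mathbf s_i\|$ otherwise.

## III. $R$-D Spatial Smoothing

### A. Smoothed Data Matrix

We use $L_r$ subarrays of length $m_r=M_r-L_r+1$ in mode $r$. Put $L=\prod_rL_r$, $m=\prod_rm_r$, and
$$\mathcal I=\prod_r\{0,\dots,m_r-1\},\qquad \mathcal I'=\prod_r\{1-L_r,\dots,0\}.$$
Up to permutations, the smoothed data matrix is
$$X=[\tilde{\mathbf x}(u-v)]_{u\in\mathcal I,\,v\in\mathcal I'}=X_0+\mathbf N,\qquad X_0=A\Sigma B^{\mathrm H}.\tag{2}$$
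The matrix $\Sigma$ is diagonal with entries $\Sigma_i=\sqrt{mL}\|S_i\|_F$, and $A$ and $B$ have the unit columns
$$a_i(u)=m^{-1/2}e^{\mathrm j\mu_i\cdot(u-t_0)}\mathbf e_i,\qquad b_i(v)=L^{-1/2}e^{\mathrm j\mu_i\cdot v}\mathbf f_i.\tag{3}$$

### B. ESPRIT-Type Estimators

Let $W_r$ denote multiplication by $w(u_r)$ on $\mathcal I$. The weight $w$ vanishes outside $\{0,\dots,m_r-2\}$, and on this set it is either
$$w(k)=1\quad\text{(uniform)}\qquad\text{or}\qquad w(k)=4(k+1)(m_r-1-k)/m_r^2\quad\text{(parabolic)}.$$
Uniform weights give the least squares algorithms of [1].

Let $U$ be a basis of the dominant $d$-dimensional left singular subspace of $X$. Put $U_1=W_r^{1/2}U$ and $U_2=W_r^{1/2}\tau_rU$. The Standard and Unitary algorithms compute, respectively,
$$\Gamma_r=U_1^+U_2,\qquad \Gamma_r=\mathrm j(U_1+U_2)^+(U_1-U_2).\tag{4}$$
The second expression is the solution of the real-valued invariance equation [16], written in the basis $U$.

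The modes are paired by a joint eigendecomposition. We allow any measurable choice of $T$ for which
$$\Big(\sum_rM_r^2\|\operatorname{offdiag}(T^{-1}\Gamma_rT)\|_F^2\Big)^{1/2}$$
is at most twice its infimum. If the infimum is zero and is not attained, we take a limit point of the transformed matrices, which exists by Gershgorin's theorem. For $R=1$, this step simply computes eigenvalues.

A diagonal entry $z$ gives the estimate $\hat\mu_i^{(r)}=\arg z$ in the Standard case and $2\arctan\operatorname{Re}z$ in the Unitary case. Errors are taken in $(-\pi,\pi]$. The estimates are labeled so as to minimize $\max_{i,r}M_r|\hat\mu_i^{(r)}-\mu_i^{(r)}|$.

## IV. Performance at Finite SNR

In this section, we bound the difference between the true error and its linearization. Fix $\kappa\in(0,1/4]$. The following assumptions are in force throughout.

- **(A1)** The noise entries are independent and circularly symmetric, with variance $\sigma^2$ and $\mathbb E\exp(\kappa|n|^2/\sigma^2)\le2$.
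- **(A2)** $\kappa M_r\le L_r\le(1-\kappa)M_r$ for all $r$.
- **(A3)** $\Delta\ge\kappa$, $B^{\mathrm H}B\succeq\kappa I$, and $A^{\mathrm H}W_rA\succeq\kappa I$ for all $r$.
- **(A4)** For the Unitary algorithms, $|1+\lambda_i^{(r)}|\ge\kappa$ for all $i,r$.

Assumption (A3) permits separations below the Rayleigh limit. It holds automatically for large $\Delta$, by (20) below. Assumption (A4) avoids the pole of $\tan(\mu/2)$. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $R,d,\kappa$.

Define
$$Y=\mathbf NB(B^{\mathrm H}B)^{-1}\Sigma^{-1},\qquad E_r=(A^{\mathrm H}W_rA)^{-1}A^{\mathrm H}W_r(\tau_rY-Y\Phi_r),$$
$$\ell_i^{(r)}=\operatorname{Im}\{[E_r]_{ii}/\lambda_i^{(r)}\}.\tag{5}$$
For uniform weights, (5) is the first-order error of [1]. There, $Y$ is first projected onto the noise subspace. This changes $E_r$ by a commutator with $\Phi_r$, which has zero diagonal.

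**Theorem 1.** *If $\Lambda\ge C(N+\log M)$, then all four algorithms, with either weighting, satisfy*
$$\big\|\hat\mu_i^{(r)}-\mu_i^{(r)}-\ell_i^{(r)}\big\|_{(2)}\le\frac{CN}{M_r\Lambda}.\tag{6}$$

*Proof:* See Appendix A. ∎

The expectation in (6) is over all noise realizations, outliers included.

## V. Well-Separated Sources

### A. Mean Square Error

Let $\bar w=m_r^{-1}\sum_kw(k)$, and define
$$h_r(t)=\frac1{\bar w\,mL}\sum_{\substack{u\in\mathcal I,\ v\in\mathcal I'\\u-v=t}}\big(w(u_r-1)-w(u_r)\big),\qquad V_i^{(r)}=\frac{\|h_r\|^2}{2\rho_i}.\tag{7}$$

**Theorem 2.** *If $\Lambda\ge C(N+\log M)$, then all four algorithms, with either weighting, satisfy*
$$\left|\sqrt{\frac{\mathbb E(\hat\mu_i^{(r)}-\mu_i^{(r)})^2}{V_i^{(r)}}}-1\right|\le C\left(\frac1\Delta+N\sqrt{\frac{\rho_i}{\rho\Lambda}}\right).\tag{8}$$
*For uniform weights,*
$$V_i^{(r)}=\frac1{\rho_i}\,\frac{\min\{L_r,M_r-L_r\}}{L_r^2(M_r-L_r)^2}\prod_{l\ne r}\frac{c_l}{m_l^2L_l^2},\tag{9}$$
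*where $c_l=q_lm_lL_l-(q_l^3-q_l)/3$ and $q_l=\min\{m_l,L_l\}$.*

*Proof:* See Appendix B. ∎

Expression (9) is the one in [1, Theorem 3], which corresponds to $d=1$ and $\rho\to\infty$. As a different example, fix distinct frequencies, the symbols, and the noise variance, and let all $M_r\to\infty$. Then (8) shows that the true MSE is $(1+o(1))V_i^{(r)}$, however strong the noise and however correlated the sources. In particular, the 1-D choice $L\sim M/3$ retains the efficiency $8/9$.

### B. Threshold SNR

Let
$$K=\max\{\|x*y\|^2:\ x\in\ell^2(\mathcal I),\ y\in\ell^2(-\mathcal I'),\ \|x\|=\|y\|=1\},\qquad \rho_*=\frac{K\log M}{mL}.$$
For $R=1$, $K$ is a discrete analog of the constants in [13], [14]. Constant test vectors with the Cauchy-Schwarz inequality, and Young's inequality, give
$$mL/M\le K\le\min\{m,L\}.\tag{10}$$

**Theorem 3.** *Let the noise be Gaussian and let $R,d,N,\kappa$ be fixed. Suppose that $\min_rM_r\to\infty$, $\Delta\to\infty$, and $\max_i\rho_i/\rho$ stays bounded.*

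*(a) If $\liminf\rho/\rho_*>1$, then for all four algorithms and either weighting, the $Rd$ variables*
$$(\hat\mu_i^{(r)}-\mu_i^{(r)})\big/\sqrt{V_i^{(r)}}$$
*converge jointly in distribution to independent standard normal variables. The largest principal angle between the ranges of $U$ and $A$ tends to $0$ in probability.*

*(b) If $\limsup\rho/\rho_*<1$, then for Standard ESPRIT this angle tends to $\pi/2$ in probability.*

*Proof:* See Appendix C. ∎

Hence the limiting distribution keeps its high-SNR form up to the point where the subspace estimate fails.

### C. Asymptotic Efficiency

As in [1], we measure efficiency against the single-source Cramér-Rao bound $\mathrm{CRB}_i^{(r)}=6/(\rho_iM(M_r^2-1))$. With uniform weights and $L_r\sim M_r/3$, (9) gives the limit $\frac89(\frac45)^{R-1}$. Parabolic weights remove this loss.

**Theorem 4.** *In the setting of Theorem 3, use parabolic weights and let $L_r/M_r\to\alpha\in(0,1)$ for all $r$. Then the conclusions of Theorem 3(a) hold whenever*
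$$\liminf\frac{\Lambda}{\log M}>(1-\alpha)^{-R},$$
*and*
$$\liminf \mathrm{CRB}_i^{(r)}/V_i^{(r)}\ge(1-\alpha)^{R+2}.$$
*Conversely, let $\limsup\Lambda/\log M<1$, and let a single source be uniformly distributed on the $M$-point DFT grid. Then, for every estimator, the probability that $|\hat\mu^{(r)}-\mu^{(r)}|<\pi/M_r$ for all $r$ tends to zero.*

*Proof:* See Appendix D. ∎

The converse is the classical threshold effect (cf. [17]) and is included for comparison. For small $\alpha$, one ESPRIT estimator with data-independent weights is thus arbitrarily close to optimal in both variance and threshold.

## VI. Conclusion

The single-source first-order formula describes spatially smoothed $R$-D ESPRIT for several coherent sources. It holds in mean square down to a constant multiple of the threshold SNR, and in distribution down to the threshold itself.

Our constants are not uniform in $d$ or in the conditioning. Colored noise and the spectral tails allowed in [10] are not covered. Below the threshold, Theorem 3(b) concerns the subspace estimate and does not give the distribution of the frequency estimates.

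## Appendix A: Proof of Theorem 1

Divide the data by the $d$-th singular value $\sigma_d(X_0)$. This changes neither the estimates nor (5). Fix $\eta\in(0,1/2]$ and put $\varrho=(1-\eta)^{-1/2}$ and $\varepsilon=\sqrt{N/\Lambda}\le1$. Constants in this appendix may also depend on $\eta$.

### A. Moments of Powers of the Noise

Before normalization, (A2) and (A3) give $\sigma_d(X_0)\ge cM\sigma\sqrt\rho$. Let $f=\hat{\mathbf n}$ be the transform of the normalized noise. Its $N$ coordinates are independent and sub-Gaussian with scale $C/\sqrt\Lambda$. Therefore $\mathbb E\exp(c\Lambda\|f(\omega)\|^2)\le2^N$, and
$$\big\|\,\|f(\omega)\|\,\big\|_{(p)}\le C_p\varepsilon,\qquad \mathbb P\{\sup\|f\|>x\}\le CM2^Ne^{-c\Lambda x^2}.\tag{11}$$
For the second bound, Bernstein's inequality for trigonometric polynomials reduces the supremum, up to a factor 2, to a grid of $CM$ points.

We work with sequences on $\mathbb Z^R$ that have an upper and a lower component, corresponding to the rows and columns of $X$. Define the self-adjoint convolution operator
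$$\mathcal C\begin{bmatrix}y_1\\y_2\end{bmatrix}(u)=\begin{bmatrix}\sum_v\tilde{\mathbf n}(u-v)y_2(v)\\ \sum_v\tilde{\mathbf n}(v-u)^{\mathrm H}y_1(v)\end{bmatrix}.$$
Its symbol has Frobenius norm at most $2\|f(\omega)\|$. Let $\Pi$ restrict the upper component to $\mathcal I$ and the lower one to $\mathcal I'$. Let $W_r$ act as zero on the lower component. Then
$$\mathcal N=\Pi\mathcal C\Pi=\begin{bmatrix}0&\mathbf N\\ \mathbf N^{\mathrm H}&0\end{bmatrix}.$$

Let $\mathcal A(u)=\operatorname{blkdiag}(A(u),B(u))$, where (3) is now used for all $u\in\mathbb Z^R$. A *word of order $k$* is a sequence
$$\Theta=\mathcal CV_k\cdots\mathcal CV_1\mathcal A,\qquad V_l\in\{\Pi,W_1,\dots,W_R\},$$
in which at most one $V_l$ differs from $\Pi$. There are at most $1+Rk$ such words.

Let $\partial_r$ consist of both endpoints of all edges $\{u,u+e_r\}$ that cross the boundary of $\mathcal I$ or of $\mathcal I'$. Then $|\partial_r|\le8M/M_r$. Define
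$$\beta_k=\sum_{\Theta\text{ of order }k}\Big(\sum_{u\in\mathcal I\cup\mathcal I'}\|\Theta(u)\|_F^2+\sum_rM_r\sum_{u\in\partial_r}\|\Theta(u)\|_F^2\Big)^{1/2},\tag{12}$$
$$\xi=\sum_{k\ge1}\varrho^k\beta_k,\qquad \zeta=\sum_{k\ge2}\varrho^k\beta_k.$$
The total weight of the sites in (12) is $O(M)$. In particular, $\beta_0\le C$.

**Lemma 1.** *We have $\|\beta_1\|_{(16)}\le C\varepsilon$. Moreover, $\|1_{\mathcal E}\xi\|_{(p)}\le C\varepsilon$ and $\|1_{\mathcal E}\zeta\|_{(p)}\le C\varepsilon^2$ in each of the following cases:*

*(i) $p=16$ and $\mathcal E=\{\sup\|f\|\le c_0\}$, with $c_0$ a sufficiently small constant;*

*(ii) $p=2$ and $\mathcal E=\{\|\mathcal N\|\le1-\eta\}$.*

*Proof:* Fix a site $u$ and a word of order $k\ge1$. Put $g=V_1\mathcal C\cdots V_k\mathcal C(\delta_uI)$, where $\delta_u$ is the unit impulse at $u$. Then $\Theta(u)=\sum_tg(t)^{\mathrm H}\mathcal A(t)$, so
$$\|\Theta(u)\|_F\le CM^{-1/2}\sum_i\|\hat g(\mu_i)\|_F.$$

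The modulation $\mathbf n(t)\mapsto e^{\mathrm j\theta\cdot(t-t_0)}\mathbf n(t)$ preserves the law of the noise and multiplies $\tilde{\mathbf n}(t)$ by the same factor. It conjugates $\mathcal C$ by a diagonal unitary operator that commutes with every $V_l$. Hence it preserves $\mathcal E$ and replaces $\|\hat g(\omega)\|_F$ by $\|\hat g(\omega-\theta)\|_F$. It follows that $\mathbb E[1_{\mathcal E}\|\hat g(\omega)\|_F^p]$ does not depend on $\omega$. Averaging over $\omega$ gives
$$\big\|1_{\mathcal E}\|\Theta(u)\|_F\big\|_{(p)}\le CM^{-1/2}\big\|1_{\mathcal E}\|\hat g\|_{L^p}\big\|_{(p)}.\tag{13}$$
The same holds without $1_{\mathcal E}$.

By the M. Riesz theorem and its Hilbert-valued extension [18], restricting Fourier coefficients to a box is bounded on $L^q$, $1<q<\infty$, with a constant depending only on $q$ and $R$. The level sets of $w$ are intervals, so $W_r$ is an average of such restrictions. Thus every $V_l$ is a uniformly bounded multiplier on $L^q$.

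For $k=1$, this gives $\|\hat g\|_{L^q}\le C_q\|f\|_{L^q}$. For $k=2$, Hölder's inequality gives $\|\hat g\|_{L^p}\le C\|f\|_{L^{2p}}^2$. Each further factor $V_l\mathcal C$ multiplies the $L^{16}$ norm by at most $C\sup\|f\|$. It multiplies the $L^2$ norm by at most $\|\mathcal N\|$, because it acts on the range of $\Pi$.

For small $c_0$, the factor is at most $1-\eta$ on $\mathcal E$ in both cases. By (11)–(13) and Minkowski's inequality, $\|\beta_1\|_{(16)}\le C\varepsilon$ and
$$\|1_{\mathcal E}\beta_k\|_{(p)}\le C(1+Rk)(1-\eta)^{k-2}\varepsilon^2,\qquad k\ge2.$$
Since $\varrho(1-\eta)<1$, summation proves the lemma. ∎

### B. Pairing

**Lemma 2.** *Let $(H_r)$ and $(H'_r)$ be $R$-tuples of $d\times d$ matrices such that $\sum z_rH_r$ and $\sum z_rH'_r$ have the same characteristic polynomial for every $z\in\mathbb C^R$. Suppose that the off-diagonal part of each tuple has Frobenius norm at most $e$. Let $x_i,x_i'\in\mathbb C^R$ collect the $i$-th diagonal entries, and put $g=\min_{i\ne k}\|x_i-x_k\|$. Then, after relabeling,*
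$$\|x_i'-x_i\|\le C\min\{e,e^2/g\}.$$

*Proof:* First consider one matrix with off-diagonal norm at most $e$. Gershgorin's theorem matches its eigenvalues with its diagonal entries to within $Ce$. Suppose these entries are $g'$-separated and $0<e\le cg'$. Multiply row $i$ by $4e/g'$ and divide column $i$ by the same number. The $i$-th disc is then isolated and has radius at most $Ce^2/g'$, so the matching error is at most $Ce^2/g'$.

Now choose a unit vector $z$ such that $|z^{\mathrm T}y|\ge c\|y\|$ for every difference $y$ of two of the $2d$ vectors $x_i,x_i'$. For small $c$, a random $z$ has this property with positive probability. Applying the first bound to $\sum z_rH_r$ and $\sum z_rH_r'$ gives a matching with error $Ce$. If $e/g$ is small, both sets of projected diagonal entries are therefore $cg/2$-separated, and the second bound gives $Ce^2/g$. Otherwise $e\le Ce^2/g$. ∎

### C. Deterministic Expansion

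Let $\tilde Z_k=(\mathcal C\Pi)^k\mathcal A$ and $Z_k=\Pi\tilde Z_k=\mathcal N^kZ_0$. Put
$$\gamma=\sum_{k\ge1}\varrho^k\|Z_k\|\le\xi,\qquad \chi=(\zeta+\xi^2)(1+\xi)^2.$$

**Lemma 3.** *If $\|\mathcal N\|\le1-\eta$ and $\gamma\le c$, then the estimated signal subspace has a basis $U=A+O(\gamma)$, and*
$$M_r|\hat\mu_i^{(r)}-\mu_i^{(r)}-\ell_i^{(r)}|\le C(\chi+\chi^2).$$

*Proof:* We may assume $\xi<\infty$ in Steps 2–4.

*Step 1: A basis of the subspace.* Set
$$G_k=Z_0^{\mathrm H}Z_k,\qquad \mathcal S=\begin{bmatrix}0&\Sigma\\ \Sigma&0\end{bmatrix},\qquad Q_0=G_0^{-1}\mathcal S^{-1}.$$
By (A3), the submultiplicative norm $\|Q\|_*=\|G_0^{1/2}QG_0^{-1/2}\|$ is equivalent to the spectral norm. The Hermitian matrix $G_0^{1/2}\mathcal SG_0^{1/2}$ has the eigenvalues $\pm\sigma_i(X_0)$, so $\|Q_0\|_*=1$.

On the ball $\|Q-Q_0\|_*\le\sqrt\varrho-1$, we have $\|Q^k\|\le C\varrho^{k/2}$. There, the map
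$$Q\mapsto Q_0-G_0^{-1}\sum_{k\ge1}G_kQ^{k+1}$$
stays within $C\gamma$ of $Q_0$ and has Lipschitz constant $C\gamma$. It also preserves block anti-diagonal matrices, since $G_k$ is block diagonal for even $k$ and block anti-diagonal for odd $k$. For small $\gamma$, it therefore has a block anti-diagonal fixed point $Q=Q_0+O(\gamma)$, which satisfies
$$\sum_{k\ge0}G_kQ^{k+1}=\mathcal S^{-1}.\tag{14}$$

The matrix $Z=\sum_{k\ge0}Z_kQ^k$ is block diagonal. It has full column rank because $Z'=Z-Z_0=O(\gamma)$. Let $\mathcal X=Z_0\mathcal SZ_0^{\mathrm H}+\mathcal N$ be the Hermitian dilation of $X$. By (14), $Q$ is invertible and $\mathcal XZQ=Z$.

Thus $Z$ spans an invariant subspace of $\mathcal X$ whose eigenvalues have modulus at least $\varrho^{-1/2}>\|\mathcal N\|$. By Weyl's inequality, $\mathcal X$ has at most $2d$ such eigenvalues. Hence the upper block $U$ of $Z$ spans the dominant left singular subspace of $X$.

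*Step 2: Reduction to the faces.* Fix $r$. Write $\tau=\tau_r$, $W=W_r$, $\Phi=\operatorname{blkdiag}(\Phi_r,\Phi_r)$, and $\nabla\Theta=\tau\Theta-\Theta\Phi$. Since $\nabla\mathcal A=0$ and $\tau$ commutes with $\mathcal C$, induction gives
$$\nabla Z_k=\sum_{n=0}^k(\Pi\mathcal C)^n[\tau,\Pi]\tilde Z_{k-n}.$$
The operator $[\tau,\Pi]$ has norm at most one and involves only sites in $\partial_r$. Let $V\in\{\Pi,W\}$. For $n\ge1$, $(\mathcal C\Pi)^nVZ_l$ is a word of order $l+n$. For $n=0$, it is pointwise dominated by $\tilde Z_l$. The Cauchy-Schwarz inequality on $\partial_r$ therefore yields
$$M_r\|Z_l^{\mathrm H}V\nabla Z_k\|\le\sum_{n=0}^k\beta_{l+n}\beta_{k-n}.\tag{15}$$

Next, $[\Phi,G_k]=\Phi(\nabla Z_0)^{\mathrm H}\tau Z_k+Z_0^{\mathrm H}\nabla Z_k$. The first term has norm at most $\beta_0\beta_k/M_r$, and (15) bounds the second. Hence
$$M_r\|[\Phi,G_0]\|\le C,\qquad M_r\sum_{k\ge1}\varrho^k\|[\Phi,G_k]\|\le C\xi(1+\xi).$$
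Since $\Phi$ commutes with $\mathcal S$, (14) implies
$$G_0[\Phi,Q]=-\sum_{k\ge0}[\Phi,G_k]Q^{k+1}-\sum_{k\ge1}G_k[\Phi,Q^{k+1}].$$
We have $\|[\Phi,Q^k]\|\le Ck\varrho^{k/2}\|[\Phi,Q]\|$. The last sum is thus $O(\gamma\|[\Phi,Q]\|)$ and can be absorbed into the left side. This proves the first bound in
$$M_r\|[\Phi,Q]\|\le C(1+\xi)^2,\qquad M_r\|[\Phi,Q-Q_0]\|\le C\xi(1+\xi)^2.\tag{16}$$
The second follows by subtracting the identity $G_0[\Phi,Q_0]=-[\Phi,G_0]Q_0$. That identity and (15) also give, without any smallness assumption,
$$M_r\|Z_0^{\mathrm H}W\nabla(Z_1Q_0)\|\le C\beta_1,\qquad M_r\|E_r\|\le C\beta_1,\tag{17}$$
because the upper block of $Z_1Q_0$ is $Y$.

Now expand
$$\nabla Z'=\sum_{k\ge1}\big((\nabla Z_k)Q^k+Z_k[\Phi,Q^k]\big).$$
By (15), the terms $(Q^l)^{\mathrm H}Z_l^{\mathrm H}V(\nabla Z_k)Q^k$ with $k\ge1$ and $k+l\ge2$ have total norm at most
$$\frac C{M_r}\sum_{n\ge2}n\varrho^{n/2}\sum_{a=0}^n\beta_a\beta_{n-a}\le\frac{C(\zeta+\xi^2)}{M_r}.$$
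We bound the commutator terms by (16). In the terms with $(l,k)=(0,1)$, we replace $Q$ by $Q_0$, using $\|Q-Q_0\|\le C\xi$ and the second bound in (16). The result is
$$Z'^{\mathrm H}V\nabla Z'=O(\chi/M_r),\qquad Z_0^{\mathrm H}W\nabla Z'=Z_0^{\mathrm H}W\nabla(Z_1Q_0)+O(\chi/M_r).\tag{18}$$

*Step 3: The invariance equations.* Let $D=U_2-U_1\Phi_r$. Since $W\nabla Z_0=0$, $D$ is the upper block of $W^{1/2}\nabla Z'$. Hence $\|D\|\le C\gamma$. Since $\|\tau Z'\|_F=\|Z'\Phi\|_F$, (18) also gives
$$\|D\|_F^2\le\|\nabla Z'\|_F^2=-2\operatorname{Re}\operatorname{tr}(\Phi^{\mathrm H}Z'^{\mathrm H}\nabla Z')\le C\chi/M_r.$$
Moreover, $U_1^{\mathrm H}U_1=A^{\mathrm H}WA+O(\gamma)$ and
$$U_1^{\mathrm H}D=A^{\mathrm H}W(\tau Y-Y\Phi_r)+O(\chi/M_r).$$
For the Standard algorithms, these estimates and (17) show that
$$\Gamma_r=\Phi_r+U_1^+D=\Phi_r+E_r+O(\chi/M_r).\tag{19}$$

For the Unitary algorithms, put $J=(I+\Phi_r)^{-1}$, which is bounded by (A4). Let $\Omega_r=\mathrm j(I-\Phi_r)J=\operatorname{diag}(\tan(\mu_i^{(r)}/2))$. Substituting $U_2=U_1\Phi_r+D$ in (4) and using both bounds on $D$, we obtain
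$$\Gamma_r=\Omega_r-2\mathrm jJ(U_1+DJ)^+DJ=\Omega_r-2\mathrm jJE_rJ+O(\chi/M_r).$$

*Step 4: The frequencies.* In both cases, the tuple $(M_r\Gamma_r)$ is within $e=C(\xi+\chi)$ of a diagonal tuple with separation at least $\kappa/2$. Since $T=I$ is a competitor in the pairing step, the chosen tuple has off-diagonal norm at most $2e$. By Lemma 2, pairing changes the diagonal entries of $M_r\Gamma_r$ by $O(\min\{e,e^2\})$.

For the Standard algorithms, apply $|\arg(1+z)-\operatorname{Im}z|\le C|z|^2$ to (19). For the Unitary algorithms, apply Taylor's theorem to $2\arctan$ and use $(1+e^{\mathrm j\mu})^2=4e^{\mathrm j\mu}\cos^2(\mu/2)$. In both cases, the error is $O(e/M_r)$ and equals $\ell_i^{(r)}+O((\chi+e^2)/M_r)$.

If $e$ is small, this labeling is the optimal one. Otherwise the optimal labeling also has error $O(e/M_r)=O(e^2/M_r)$, and so does $\ell_i^{(r)}$. Since $\xi^2\le\chi$, the lemma follows. ∎

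### D. Completion of the Proof

Take $\eta=1/2$ and the event $\mathcal E$ of Lemma 1(i). On $\mathcal E$, we have $\|\mathcal N\|\le2c_0$ and $\gamma\le Cc_0$, so Lemma 3 applies for small $c_0$. Since $\chi\le C(\zeta+\xi^2+\xi^4)$, Lemma 1 gives $\|1_{\mathcal E}\chi\|_{(4)}\le C\varepsilon^2$. The contribution of $\mathcal E$ to (6) is therefore at most $C\varepsilon^2/M_r$.

Outside $\mathcal E$, the remainder is at most $\pi+|\ell_i^{(r)}|$. Its fourth moment is bounded, by (17) and Lemma 1. By (11) and the hypothesis on $\Lambda$, this contribution is at most
$$C\,\mathbb P(\mathcal E^c)^{1/4}\le Ce^{-c\Lambda}\le C/(M\Lambda).$$
This proves (6). ∎

## Appendix B: Proof of Theorem 2

### A. Decoupling of the Sources

We return to unnormalized data. For a finitely supported sequence $g$ on $\mathbb Z$ and $|z|=1$, summation by parts bounds $|\sum_ug(u)z^u|$ by the total variation of $g$ divided by $|1-z|$. Thus, for sources $k\ne l$ and every mode $r'$,
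$$|a_k^{\mathrm H}W_ra_l|+|b_k^{\mathrm H}b_l|\le\frac{C}{M_{r'}|\lambda_k^{(r')}-\lambda_l^{(r')}|}.\tag{20}$$
The diagonal entries are $a_k^{\mathrm H}W_ra_k=\bar w\ge1/2$ and $b_k^{\mathrm H}b_k=1$.

Fix $i,r$ and drop the index $r$ from $W$, $\tau$, and $\lambda$. Put $p_k=[(A^{\mathrm H}WA)^{-1}]_{ik}$ and $p'_l=[(B^{\mathrm H}B)^{-1}]_{li}$. By (20) and $[\Phi_r,H^{-1}]=-H^{-1}[\Phi_r,H]H^{-1}$,
$$p_k=\delta_{ik}/\bar w+O(1/\Delta),\qquad p'_l=\delta_{il}+O(1/\Delta),\qquad |p_k(\lambda_k-\lambda_i)|\le C/M_r.$$
We expand
$$\Sigma_i[E_r]_{ii}=\sum_{k,l}p_kp'_l\Big(a_k^{\mathrm H}W(\tau-\lambda_k)\mathbf Nb_l+(\lambda_k-\lambda_i)a_k^{\mathrm H}W\mathbf Nb_l\Big).\tag{21}$$

Both matrix products in (21) have the form $\sum_tg(t)\mathbf e_k^{\mathrm H}\tilde{\mathbf n}(t)\mathbf f_l$. The root mean square of such a sum is at most $2\sigma\sqrt M\max|g|$.

The row vector $a_k^{\mathrm H}W(\tau-\lambda_k)$ has the entries $\lambda_k(w(u_r-1)-w(u_r))a_k(u)^{\mathrm H}$, and $w$ has total variation at most 2. Hence $\max|g|\le C/M_r$ for the first product. For the second, $\max|g|\le C$, and summation by parts improves this to $C/\Delta$ if $k\ne l$.

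In the first summand of (21), $p_kp_l'=O(1/\Delta)$ unless $k=l=i$. The second summand vanishes if $k=i$, and otherwise $l\ne i$ or $l\ne k$. So every term except the first summand with $k=l=i$ has root mean square $O(\sigma\sqrt M/(M_r\Delta))$. If $\ell^0_{i,r}$ denotes the contribution of that one term to (5), then
$$\|\ell_i^{(r)}-\ell^0_{i,r}\|_{(2)}\le\frac C{\Delta M_r\sqrt{M\rho_i}}.\tag{22}$$

### B. Evaluation of the Main Term

Let $\nu_i(t)=e^{-\mathrm j\mu_i\cdot(t-t_0)}\mathbf n(t)\mathbf s_i^*/\|\mathbf s_i\|^2$. For fixed $i$, these variables are independent and circular, with variance $1/\rho_i$. For Standard ESPRIT, substituting (3) gives
$$\ell^0_{i,r}=\sum_th_r(t)\operatorname{Im}\nu_i(t).\tag{23}$$
For the other algorithms, $\nu_i(t)$ is replaced by $\frac12(\nu_i(t)+\nu_i(2t_0-t)^*)$. Since $h_r(2t_0-t)=-h_r(t)$, the sum (23) is unchanged. In all four cases, its variance is $V_i^{(r)}$.

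From (7), $\sum_th_r(t)(t_r-t_{0,r})=1$. The Cauchy-Schwarz inequality gives
$$V_i^{(r)}\ge\frac6{\rho_iM(M_r^2-1)}.\tag{24}$$
Now (8) follows from (6), (22), (24), and the triangle inequality.

For uniform weights, $h_r$ is a tensor product. Its factor in mode $r$ is the difference of the indicators of two intervals of length $L_r$, offset by $M_r-L_r$, divided by $L_r(M_r-L_r)$. The squared norm of this difference is $2\min\{L_r,M_r-L_r\}$.

Its factor in mode $l\ne r$ is the convolution of the indicators of intervals of lengths $m_l$ and $L_l$, divided by $m_lL_l$. That convolution has squared norm
$$2\sum_{k=1}^{q_l-1}k^2+(|m_l-L_l|+1)q_l^2=c_l.$$
This proves (9). ∎

## Appendix C: Proof of Theorem 3

### A. Norm of the Smoothed Noise

**Lemma 4.** *Put $\nu=\sigma\sqrt{K\log M}$. For Standard ESPRIT in the setting of Theorem 3, $\|\mathbf N\|/\nu\to1$ in probability.*

*Proof:* Let $\mathcal C_0$ be convolution with $\mathbf n$, let $D_\theta$ be multiplication by $e^{\mathrm j\theta\cdot t}$, and put $\mathcal C_\theta=D_\theta\mathcal C_0D_\theta^{\mathrm H}$. By (10), $K\ge cM$. By (11), rescaled, $\|\mathcal C_0\|\le C\nu$ with probability tending to one. Fix a small $\eta>0$.

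*Upper bound.* Let $T$ be convolution with the unit-norm indicator of $\prod_r\{0,\dots,\lceil\eta M_r\rceil-1\}$. For $x$ on $\mathcal I$ and $y$ on $\mathcal I'$, Parseval's identity gives
$$x^{\mathrm H}\mathbf Ny=\int(TD_\theta x)^{\mathrm H}\mathcal C_\theta(TD_\theta y)\,d\theta,\qquad \int\|TD_\theta x\|^2d\theta=\|x\|^2.$$
The sequences $TD_\theta x$ live on a box that exceeds $\mathcal I$ by $O(\eta M)$ sites. Partition this box by a grid with sides $\lceil\eta^2M_r\rceil$, and let $P$ project onto the sequences that are constant on each cell. The rank of $P$ is bounded independently of $M$. Only cells meeting the boundary of the support of $T\delta_u$ contribute to $(I-P)T\delta_u$, so
$$\int\|(I-P)TD_\theta x\|^2d\theta=\sum_u|x(u)|^2\|(I-P)T\delta_u\|^2\le C\eta\|x\|^2.$$
Define $P'$ in the same way for $y$. Then
$$\|\mathbf N\|\le\sup_\theta\|P\mathcal C_\theta P'\|+C\sqrt\eta\,\|\mathcal C_0\|.\tag{25}$$

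Let $x,y$ be unit vectors on the enlarged boxes. Their parts outside the original boxes have $\ell^1$ norm $O(\sqrt{\eta M})$. By Young's inequality and the definition of $K$, applied to each snapshot, the circular Gaussian variable $x^{\mathrm H}\mathcal C_\theta y$ has variance at most $\sigma^2K(1+C\sqrt\eta)$.

This variable is a trigonometric polynomial of degree less than $M_r$ in $\theta_r$. Take $\eta$-nets of the unit spheres in the ranges of $P$ and $P'$, and use Bernstein's inequality in $\theta$. The supremum in (25) is then at most $1+C\eta$ times the largest modulus of $C_{\eta,N}M$ such variables. A union bound gives $\|\mathbf N\|\le(1+C\sqrt\eta)\nu$ with probability tending to one.

*Lower bound.* Use an extremal pair for $K$ in the first snapshot. This gives a sequence $h$ on $\mathcal T$ with $\|h\|^2=K$, $|h|\le1$, and
$$\|\mathbf N\|\ge\operatorname{Re}\sum_tn_1(t)h(t)e^{\mathrm j\theta\cdot t}\quad\text{for all }\theta.$$
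The right side is a stationary Gaussian process with variance $\sigma^2K/2$. By Parseval's identity, its squared correlations sum over the $M$-point DFT grid to at most $M\sum_t|h(t)|^4/K^2\le C$. Each grid point thus has correlation above $\eta$ with at most $C/\eta^2$ others. We can therefore select $c\eta^2M$ points with pairwise correlations at most $\eta$.

By Slepian's inequality, the maximum over these points stochastically dominates
$$\sigma\sqrt{K/2}\,\big(\sqrt\eta\,g_0+\sqrt{1-\eta}\max_{1\le k\le c\eta^2M}g_k\big),$$
where the $g_k$ are independent standard normal variables. This equals $(\sqrt{1-\eta}+o_P(1))\nu$. Letting $\eta\to0$ completes the proof. ∎

By (20), $\sigma_d(X_0)^2=(1+o(1))mL\sigma^2\rho$ for Standard ESPRIT. Hence
$$\sigma_d(X_0)^2/\nu^2=(1+o(1))\rho/\rho_*.\tag{26}$$

### B. Above the Threshold

The backward noise matrix is the conjugate of the forward one with rows and columns reversed. Preprocessing therefore multiplies $\|\mathbf N\|$ by at most $\sqrt2$, while it multiplies $\sigma_d(X_0)$ by $\sqrt2+o(1)$. By Lemma 4 and (26), the event in Lemma 1(ii) has probability tending to one for some fixed $\eta$ and all four algorithms.

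By (10), $\Lambda\to\infty$, so $\varepsilon\to0$. Lemma 1 gives $\gamma\le\xi=O_P(\varepsilon)$ and $\zeta=O_P(\varepsilon^2)$. Lemma 3 now proves the assertion about the angle and bounds the remainder by $O_P(\varepsilon^2/M_r)$. By (22) and (24), it remains to show that the jointly Gaussian variables (23) are asymptotically uncorrelated.

For one source and modes $r\ne r'$, we have $\sum_th_r(t)h_{r'}(t)=0$, because $h_r$ is odd in mode $r$ and even in the others. For sources $i\ne k$, the covariance has modulus at most
$$(\rho_i\rho_k)^{-1/2}\Big|\sum_th_r(t)h_{r'}(t)e^{\mathrm j(\mu_k-\mu_i)\cdot t}\Big|.$$
The factors of $h_r$ have supremum and total variation $O(M_r^{-2})$ in mode $r$ and $O(M_l^{-1})$ in mode $l\ne r$. Summation by parts in a separating mode bounds the sum by $C/(\Delta MM_rM_{r'})$. By (24), the correlation is $O(1/\Delta)$. This proves (a).

### C. Below the Threshold

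By (26), $\sigma_d(X_0)\le(1-\eta)\nu$ eventually, for some fixed $\eta>0$. Choose an interval $(a,b)\subset((1-\eta)\nu,(1-\eta/2)\nu)$ of length $\eta\nu/(2d)$ that contains no singular value of $X_0$. Let $l\le d-1$ be the number of singular values of $X_0$ that are at least $b$.

Let $P_A,P_B$ project onto the ranges of $A,B$. Second moments show that $\|P_A\mathbf N\|+\|\mathbf NP_B\|=O_P(\sigma\sqrt M)=o_P(\nu)$. Thus $X$ is within $o_P(\nu)$ of the orthogonal sum
$$X_0+(I-P_A)\mathbf N(I-P_B).$$
The second summand has norm $(1+o_P(1))\nu$. Consequently, $\sigma_{l+1}(X)\ge b-o_P(\nu)$.

Let $\hat U,\hat\Sigma,\hat V$ contain the leading $l+1$ singular triples of $X$. For a singular triple $(x,s,y)$ of $X_0$ with $0<s\le a$,
$$\hat\Sigma\hat U^{\mathrm H}x=s\hat V^{\mathrm H}y+o_P(\nu),\qquad \hat\Sigma\hat V^{\mathrm H}y=s\hat U^{\mathrm H}x+o_P(\nu).$$
Taking norms and adding gives $\|\hat U^{\mathrm H}x\|=o_P(1)$.

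The range of $\hat U$ contains a unit vector orthogonal to the leading $l$ left singular vectors of $X_0$. By the last estimate, its projection onto the range of $A$ is $o_P(1)$. Since $l+1\le d$, it lies in the range of $U$. This proves (b). ∎

## Appendix D: Proof of Theorem 4

By (10), $M\rho_*/\log M\le M/m\to(1-\alpha)^{-R}$, so Theorem 3(a) applies. For parabolic weights and $u\in\mathcal I$,
$$\frac{w(u_r-1)-w(u_r)}{\bar w\,m}=\frac{12\,(u_r-(m_r-1)/2)}{m(m_r^2-1)}.$$
This sequence has squared norm $12/(m(m_r^2-1))$, and $h_r$ is an average of $L$ of its translates. Therefore
$$\frac{\mathrm{CRB}_i^{(r)}}{V_i^{(r)}}\ge\frac{m(m_r^2-1)}{M(M_r^2-1)}\to(1-\alpha)^{R+2}.$$

For the converse, reveal $\mathbf s_1$ to the estimator. An estimate of the stated accuracy identifies the grid point. The $M$ candidate signals are orthogonal and have equal energy, so the optimal decision selects the largest real matched-filter output.

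After normalization, these outputs are independent normal variables with unit variance. The correct one has mean $\sqrt{2\Lambda}$. The others have mean zero, and their maximum is $(1+o_P(1))\sqrt{2\log M}$. If $\limsup\Lambda/\log M<1$, the probability of a correct decision tends to zero. ∎
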